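\documentclass[12pt,english]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title{Minimal ramification for powers of perfect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

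\begin{abstract}
Given a finite group $G$, let $m(G)$ be the least number of ramified places in a Galois extension of $\QQ$ of group $G$. A conjecture of Boston and Markin predicts that $m(G^n)=1$ for all $n$ if $G$ is perfect, whereas the known upper bounds are linear in $n$. We prove that $m(G^n)=O((\log n)^{1.71})$ for the simple alternating groups, the Monster and, more generally, every perfect group having a regular realization with three branch points, one of which is rational. Over suitable number fields, we obtain the same bound for every non abelian simple group, and the bound $n^{o(1)}$ for every perfect group.
\end{abstract}

\maketitle

\section{Presentation}

The {\it Minimal Ramification Problem} is a quantitative form of inverse Galois theory. Given a number field $k$ and a non trivial finite group $G$, it asks for the least number $m_k(G)$ of places of $k$, archimedean ones included, which ramify in a Galois extension of $k$ of group $G$. Write $m(G)$ for $m_\QQ(G)$. Class field theory shows that $m(G)$ is at least the minimal number $d(G^{\rm ab})$ of generators of the abelianization of $G$, and Boston and Markin \cite{BM09} conjecture that
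$$m(G)=\max\{d(G^{\rm ab}),1\}.$$
This is known for several families of solvable groups, see {\it e.g.} \cite{BM09} \cite{KNS10}.

This paper deals with the direct powers $G^n$ of a {\it perfect} group $G$. There the abelianization gives no constraint and the conjecture says that a single prime is enough, however large $n$ is. The study of $m(G^n)$ as $n$ tends to $\infty$ was proposed by Bary-Soroker and Schlank \cite{BS20}, and the situation is as follows.

\vspace{1mm}

\noindent
- If $G$ has a regular realization over $\QQ$,\footnote{See \S2.1 for the terminology.} then $m(G^n)=O(n)$. If its $r$ branch points are rational, then $m(G^n)\leq (r-1)n+O(1)$ \cite{BS20}.

\vspace{1mm}

\noindent
- For some groups, such as symmetric groups, \cite{BS20} gives the expected asymptotic formula $m(G^n)=d(G^{\rm ab})\,n+o(n)$. However this requires the simple quotients of $G$ to be abelian, which rules out perfect groups. For these, the authors point out that there is no strong evidence for the conjecture when $n$ is large. Already $A_5\times\dots\times A_5$ is singled out as a wide open case in \cite{BEF23}.

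\vspace{1mm}

\noindent
- Over the function fields $\mathbb{F}_q(T)$, much more is known \cite{BEF23} \cite{ES26}.

\vspace{1mm}

To our knowledge, no bound $m(G^n)=o(n)$ was available for any non abelian simple group $G$. We show that, for many of them, a power of $\log n$ is enough.

\subsection{Three branch points}
Our main result is the following (theorem \ref{three}).

\vspace{2mm}

\noindent
{\bf Theorem 1.} {\it Let $k$ be a number field and $G$ a non trivial finite perfect group. Assume that $G$ is the Galois group of a $k$-regular extension of $k(T)$ with three branch points. Then, as $n$ tends to $\infty$, one has
$$m_k(G^n)\ll (\log n)^2\log\log n.$$
If one of the branch points is $k$-rational, then, for every $\varepsilon>0$,
$$m_k(G^n)\ll (\log n)^{1+1/\sqrt{2}+\varepsilon}.$$}

The second bound applies over $\QQ$ to the alternating groups $A_\nu$ ($\nu\geq5$), to the Monster and to ${\rm PSL}_2(\mathbb{F}_p)$ for three quarters of the primes $p$ (corollary \ref{overQ}). It applies over suitable number fields to all non abelian simple groups (corollary \ref{overk}). It also yields the exact Boston-Markin conjecture for $G^n\times(\ZZ/2\ZZ)^e$ as soon as $e$ exceeds a constant multiple of $(\log n)^{1.71}$ (corollary \ref{exact}).

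\subsection{Any number of branch points}
A group which needs more than two generators has no realization with three branch points. For such groups, we have a weaker bound (theorem \ref{rational} and corollary \ref{overk}).

\vspace{2mm}

\noindent
{\bf Theorem 2.} {\it Let $G$ be a non trivial finite perfect group. If $G$ is the Galois group of a $k$-regular extension of $k(T)$ whose branch points all are $k$-rational, then $m_k(G^n)\ll n^\varepsilon$ for every $\varepsilon>0$. For each $G$, this assumption holds as soon as $k$ contains a suitable number field.}

\vspace{2mm}

These statements do not prove the conjectured equality $m(G^n)=1$, nor that $m(G^n)$ is bounded. In fact our approach cannot go below $\log n$ (remark \ref{limit}).

\subsection{The method}
We specialize one regular extension at many points. A prime can ramify in a specialization only if it is one of finitely many bad primes or if the specialization point meets a branch point modulo this prime. In \cite{BS20}, each new point brings a bounded number of new primes. Here we make very many points share the same few primes.

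Such points form a sparse set, which could {\it a priori} lie in the exceptional set of Hilbert's irreducibility theorem or give the same field many times. We show in \S3 that both problems disappear if the points meet the branch points with multiplicity one at sufficiently many primes.

In \S4, we construct such points when there are three branch points. The two counting arguments there are adapted from those by which Erd\H{o}s, Stewart and Tijdeman \cite{EST88} and Konyagin and Soundararajan \cite{KS07} produce $S$-unit equations with many solutions, and the exponents $2$ and $1+1/\sqrt2$ come from these two works. We recast them so as to allow number fields and non rational branch points and to keep track of multiplicities. In \S5, the multidimensional Szemer\'edi theorem is used instead. Applications are given in \S6.

\section{Basics on specializations}

We fix the notation in \S2.1, recall the description of inertia in specializations in \S2.2 and state two lemmas on perfect groups in \S2.3.

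\subsection{Notation}
Let $k$ be a number field, $D$ its degree and $\cO$ its ring of integers. A {\it prime} of $k$ is a non-zero prime ideal of $\cO$. Denote the valuation at a prime $\fp$ by $v_\fp$ and the absolute norm by $\Nm$. Let $h$ be the logarithmic Weil height on $\PP^1(k)$ relative to $k$, {\it i.e.} $D$ times the absolute one. If $a,b\in\cO$ are not both zero and all their conjugates have modulus at most $B$, then $h(a:b)\leq D\log B$. Recall that the number of non-zero ideals of $\cO$ of norm at most $X$ is $O(X)$ for $X>0$.

Let $E/k(T)$ be a finite Galois extension of group $G$ which is {\it $k$-regular}, {\it i.e.} $k$ is algebraically closed in $E$. We also call it a {\it regular realization} of $G$ over $k$. Let $t_1,\dots,t_r\in\PP^1(\overline k)$ be its branch points and $G_i\subset G$ an inertia group of $E\overline k/\overline k(T)$ at $t_i$. For $t\in\PP^1(k)\setminus\{t_1,\dots,t_r\}$, denote the specialization at $t$ by $E_t/k$. Its Galois group is a decomposition group at $t$, and so a subgroup of $G$.

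Implied constants, as well as the constants $c,c_0,c_1,\dots$, may depend on $k$, on $E$ and on the exponents being fixed.

\subsection{Inertia in specializations}
Fix a binary form $\Delta\in\cO[X,Y]$ of degree $r$ whose zeroes are $t_1,\dots,t_r$. For $t=(a:b)\in\PP^1(k)\setminus\{t_1,\dots,t_r\}$ and a prime $\fp$, set
$$I_\fp(t)=v_\fp(\Delta(a,b))-r\min\{v_\fp(a),v_\fp(b)\}\geq0.$$
Say that $t$ {\it meets $t_i$ at $\fp$} if $t$ and $t_i$ have the same reduction modulo some prime of $\overline k$ above $\fp$. If moreover $I_\fp(t)=1$, say that $t$ meets $t_i$ {\it transversally} at $\fp$.

We use the following two cases of the {\it Specialization Inertia Theorem} of Beckmann \cite{Bec91} (see also \cite[\S2.2]{Leg16}).

\vspace{2mm}

\noindent
{\it There is a finite set $S_0$ of primes of $k$ such that, for every $\fp\notin S_0$ and every $t\in\PP^1(k)\setminus\{t_1,\dots,t_r\}$,

\noindent
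{\rm (1)} if $I_\fp(t)=0$, then $\fp$ does not ramify in $E_t/k$,

\noindent
{\rm (2)} if $t$ meets $t_i$ transversally at $\fp$, then the inertia groups of $E_t/k$ at $\fp$ are conjugate to $G_i$ in $G$.}

\vspace{2mm}

\noindent
We may enlarge $S_0$ at will, and we assume that $\Delta$ has $r$ distinct zeroes modulo each $\fp\notin S_0$. Finally set
$$\tau(t)=\sum_{\fp\notin S_0,\ I_\fp(t)=1}\log\Nm\fp.$$

\subsection{Perfect groups}
{\it From now on, $G$ is non trivial and perfect.}

\begin{lemma}\label{atleast3}
Let $H$ be a proper subgroup of $G$. Then $G_i$ acts non trivially on $G/H$ for at least three indices $i$.
\end{lemma}

\begin{proof}
The image of $G$ in the symmetric group on $G/H$ is non trivial and perfect, hence not cyclic. A Galois extension of $\overline k(T)$ with at most two branch points is cyclic.
\end{proof}

The next lemma is due to Ribet \cite[lemma 5.2.2]{Rib76}.

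\begin{lemma}\label{ribet}
Let $F_1,\dots,F_n$ be Galois extensions of $k$ of group $G$ such that $F_i\cap F_j=k$ for $i\neq j$. Then $\Gal(F_1\cdots F_n/k)\cong G^n$.
\end{lemma}

\begin{proof}
This Galois group is a subgroup $\Gamma$ of $G^n$ which maps onto the product of any two factors. Fix $i$. For $j\neq i$, the kernel $\Gamma_j$ of the $j$-th projection on $\Gamma$ maps onto the $i$-th factor. As $G$ is perfect, so does the iterated commutator of the groups $\Gamma_j$ ($j\neq i$). This commutator is trivial in all other factors. Hence $\Gamma$ contains the $i$-th factor.
\end{proof}

\section{A criterion for independence of specializations}

The aim of this section is theorem \ref{criterion}, which reduces theorems 1 and 2 to the construction of suitable families of points.

\subsection{Transversal points}
The following lemma is an instance of the approach to Hilbert's irreducibility theorem through the distribution of valuations, as developed in \cite{Spr83} \cite{Bom83} \cite{Deb86}. Set
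$$\kappa=r-2-\frac{1}{2|G|}.$$

\begin{lemma}\label{hilbert}
There is a constant $c_0$ such that $\Gal(E_t/k)=G$ for every $t\in\PP^1(k)\setminus\{t_1,\dots,t_r\}$ satisfying $\tau(t)>\kappa\, h(t)+c_0$.
\end{lemma}

\begin{proof}
It suffices to fix a proper subgroup $H\subset G$ and to show that $\tau(t)\leq\kappa\,h(t)+O(1)$ whenever $\Gal(E_t/k)=H$. Let $\pi:Y\to\PP^1$ be the cover of smooth projective curves corresponding to $E^H/k(T)$ and $d=[G:H]$ its degree. The curve $Y$ is geometrically irreducible and there is a point $P\in Y(k)$ above $t$.

Let $B$ be the divisor $t_1+\dots+t_r$. Write
$$\pi^*B=Z+\sum_j e_jW_j,$$
where $Z$ is the reduced divisor of the points above $B$ at which $\pi$ is unramified, the $W_j$ are closed points and $e_j\geq2$. From the Riemann-Hurwitz formula, there are at most $(r-2)d+2$ geometric points above $B$. At least three of them are ramified (lemma \ref{atleast3}). Hence
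$$\deg Z\leq(r-2)d-1.$$

Choose a finite set $S_H$ of primes, depending only on $H$, outside which $Y$ has a smooth projective model, $\pi$ extends to this model and the above equality of divisors holds for the Zariski closures. Denote intersection multiplicities at $\fp\notin S_H$ by $(\ ,\ )_\fp$. Then
$$I_\fp(t)=(P,Z)_\fp+\sum_je_j\,(P,W_j)_\fp .$$
All terms are non-negative integers, so $I_\fp(t)=1$ forces $(P,Z)_\fp=1$. Let $h_Z$ be a Weil height relative to $k$ attached to $Z$. It is a sum of local heights, and these are bounded from below as $Z$ is effective \cite[\S B.8]{HS00}. We obtain $\tau(t)\leq h_Z(P)+O(1)$.

Finally the $\QQ$-divisor $\kappa\,\pi^*(\infty)-Z$ has degree at least $1-d/(2|G|)>0$. It is therefore ample and its height is bounded from below. Hence $h_Z(P)\leq\kappa\,h(t)+O(1)$.
\end{proof}

\subsection{Statement of the criterion}

\begin{definition}\label{depend}
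Let $t,t'\in\PP^1(k)\setminus\{t_1,\dots,t_r\}$. We say that {\it $t'$ depends on $t$} if the following holds for at least three indices $i$: every prime $\fp\notin S_0$ at which $t'$ meets $t_i$ transversally satisfies $I_\fp(t)>0$.
\end{definition}

Each point depends on itself. If $r=3$, the condition means that $I_\fp(t')=1$ implies $I_\fp(t)>0$ for all $\fp\notin S_0$.

Let $(z_\lambda)_{\lambda\in\Lambda}$ be a finite family in $\PP^1(k)\setminus\{t_1,\dots,t_r\}$, $S$ a finite set of primes containing $S_0$ and $M\geq1$ a real number. We introduce three conditions.

\vspace{1.5mm}

\noindent
(Support Hypothesis) {\it $I_\fp(z_\lambda)=0$ for all $\lambda\in\Lambda$ and all $\fp\notin S$.}

\vspace{1.5mm}

\noindent
(Transversality Hypothesis) {\it $\tau(z_\lambda)>\kappa\,h(z_\lambda)+c_0$ for all $\lambda\in\Lambda$.}

\vspace{1.5mm}

\noindent
(Separation Hypothesis) {\it For each $\lambda\in\Lambda$, there are at most $M$ indices $\lambda'$ such that $z_{\lambda'}$ depends on $z_\lambda$.}

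\begin{theorem}\label{criterion}
Under these three conditions, one has $m_k(G^n)\leq|S|+D$ for every positive integer $n\leq|\Lambda|/M$.
\end{theorem}

\subsection{Proof of theorem \ref{criterion}}
From lemma \ref{hilbert}, each $E_{z_\lambda}/k$ has Galois group $G$. From part (1) of the Specialization Inertia Theorem, no prime outside $S$ ramifies in it.

Let $t$ and $t'$ be two points of the family such that $F=E_t\cap E_{t'}$ is not $k$. We claim that $t'$ depends on $t$. Indeed $F$ is the fixed field of a proper normal subgroup $H$ of $\Gal(E_{t'}/k)=G$. From lemma \ref{atleast3}, one has $G_i\not\subset H$ for at least three indices $i$. Suppose that $t'$ meets such a $t_i$ transversally at $\fp\notin S_0$. Then $\fp$ ramifies in $F/k$ by part (2) of the Specialization Inertia Theorem. Hence it ramifies in $E_t/k$ and $I_\fp(t)>0$, as claimed.

Now pick an index $\lambda_1$ and discard all $\lambda'$ such that $z_{\lambda'}$ depends on $z_{\lambda_1}$. Pick $\lambda_2$ among the remaining indices, and so on. Each step discards at most $M$ indices, so at least $|\Lambda|/M$ are picked. By the claim, the corresponding specializations pairwise intersect in $k$. From lemma \ref{ribet}, the compositum of any $n$ of them has Galois group $G^n$. It is unramified outside $S$ and the archimedean places, of which there are at most $D$. \qed

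\section{Extensions with three branch points}

\subsection{Statement of the result}

\begin{theorem}\label{three}
Assume that $r=3$.

\noindent
{\rm (1)} One has $m_k(G^n)\ll(\log n)^2\log\log n$ for $n\geq3$.

\noindent
{\rm (2)} If some branch point is $k$-rational, then $m_k(G^n)\ll(\log n)^{1/\alpha}$ for $n\geq 3$ and for every fixed $\alpha$ with $0<\alpha<2-\sqrt2$.
\end{theorem}

As $1/(2-\sqrt2)=1+1/\sqrt2=1.707\ldots$, this is theorem 1. Part (1) is proved in \S4.2 and part (2) in \S4.3. In both proofs, $y$ is a real parameter which is assumed to be large enough. Note that $0<\kappa<1$ here.

\subsection{Proof of part (1)}
Let $\cP$ be the set of primes $\fp\notin S_0$ with $y/2<\Nm\fp\leq y$ which split completely in $k(t_1,t_2,t_3)$. From the Chebotarev density theorem, $s=|\cP|$ has the order of magnitude of $y/\log y$. For each $\fp\in\cP$, choose a prime of $k(t_1,t_2,t_3)$ above $\fp$. The reductions of $t_1,t_2,t_3$ at this prime are three distinct lines $\ell_{1,\fp},\ell_{2,\fp},\ell_{3,\fp}$ in $(\cO/\fp)^2$. Set
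$$j=\left\lfloor \frac{s}{20\sqrt y}\right\rfloor,$$
which has the order of magnitude of $\sqrt y/\log y$.

\subsubsection{Construction of the points}
Let $J$ be a subset of $\cP$ with $3j$ elements and $\fn$ their product. Choose a partition of $J$ into three subsets $J_1,J_2,J_3$ with $j$ elements each. The couples $(a,b)\in\cO^2$ whose reduction modulo $\fp$ lies in $\ell_{i,\fp}$, for all $i$ and all $\fp\in J_i$, form a subgroup of index $\Nm\fn$. By Minkowski's theorem, it contains some $(a,b)\neq(0,0)$ such that all conjugates of $a$ and $b$ are $O((\Nm\fn)^{1/(2D)})$. Set $z_J=(a:b)$. Then
\begin{equation}\label{ht1}
h(z_J)\leq\tfrac12\log\Nm\fn+O(1).
\end{equation}

The point $z_J$ is not a branch point. Indeed, suppose that $z_J=t_i$. For each of the $2j$ primes $\fp\in J\setminus J_i$, the reduction of $(a,b)$ lies on two distinct lines, and so is zero. One of $a$, $b$ is non-zero, and its norm is then at least $(y/2)^{2j}$ in absolute value. But this norm is $O(y^{3j/2})$, which is impossible for large $y$.

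By construction, $\fn$ divides $\Delta(a,b)$, whose norm is $O((\Nm\fn)^{3/2})$. Hence
\begin{equation}\label{cof1}
\Delta(a,b)\,\cO=\fn\,\fc,\qquad \Nm\fc\ll(\Nm\fn)^{1/2}\leq y^{3j/2}.
\end{equation}
There are at most $c_1y^{3j/2}$ such ideals $\fc$. So we may fix $\fc$ and a set $\Lambda$ of subsets $J$, all leading to this same $\fc$, with
$$|\Lambda|\geq\binom{s}{3j}\Big/\big(c_1y^{3j/2}\big).$$

\subsubsection{Verification of the hypotheses}
Let $J\in\Lambda$. From \eqref{cof1}, a prime $\fp$ not dividing $\fc$ satisfies $I_\fp(z_J)=1$ if $\fp\in J$, and $I_\fp(z_J)=0$ otherwise.

Let $S$ consist of $S_0$, of $\cP$ and of the primes dividing $\fc$. The Support Hypothesis holds and $|S|\ll s+j\log y\ll y/\log y$.

Next one has
$$\tau(z_J)\geq\log\Nm\fn-\log\Nm\fc\geq\tfrac12\log\Nm\fn-O(1).$$
As $\kappa<1$ and $\Nm\fn\geq y/2$, this and \eqref{ht1} give the Transversality Hypothesis for large $y$.

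Finally, if $z_{J'}$ depends on $z_J$, then each prime of $J'$ is in $J$ or divides $\fc$. From \eqref{cof1}, at most $2j$ primes of $\cP$ divide $\fc$. Hence the Separation Hypothesis holds with $M=2^{5j}$.

\subsubsection{Conclusion}
From the choice of $j$, one has
$$\frac{|\Lambda|}{M}\geq\frac1{c_1}\left(\frac{s^3}{27\cdot32\,j^3y^{3/2}}\right)^{j}\geq\frac{9^j}{c_1}\geq e^j .$$
Given a large integer $n$, take $y=c\,(\log n\,\log\log n)^2$ with $c$ large enough for $j\geq\log n$ to hold. Theorem \ref{criterion} gives
$$m_k(G^n)\ll y/\log y\ll(\log n)^2\log\log n. \qed$$

\subsection{Proof of part (2)}
Assume that $t_3$ is $k$-rational and set $k'=k(t_1)=k(t_2)$. Either $k'=k$, or $k'/k$ is quadratic. In the first case, set $\delta=1$. In the second one, choose $\delta\in\cO$ with $k'=k(\sqrt\delta)$ and denote the non trivial automorphism of $k'/k$ by $x\mapsto\overline x$.

Let $\phi\in{\rm PGL}_2(k')$ map $t_1,t_2,t_3$ to $0,\infty,1$ respectively. In the quadratic case, conjugation exchanges $t_1$ and $t_2$, so $\overline\phi=1/\phi$. It follows that $\phi^{-1}(x)\in\PP^1(k)$ whenever $x\overline x=1$.

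Enlarge $S_0$ so that it contains the primes dividing $2\delta$ and so that $\phi$ has good reduction outside $S_0$. Suppose that $t\in\PP^1(k)$ is not a branch point and that $\phi(t)=a/b$, with $a$ and $b$ coprime integers of $k'$. Then, for $\fp\notin S_0$ and any prime $\mathfrak P$ of $k'$ above $\fp$,
\begin{equation}\label{mult}
I_\fp(t)=v_{\mathfrak P}\big(ab(a-b)\big).
\end{equation}

\subsubsection{Construction of the points}
Consider the primes $\fp\notin S_0$ with $y/2<\Nm\fp\leq y$ which split completely in the Hilbert class field of $k'$. From the Chebotarev density theorem, we may choose two disjoint sets $\cP$ and $\cQ$ of such primes, with the same cardinality $s$, where $s$ has the order of magnitude of $y/\log y$.

For each $\fp\in\cP$, choose a generator $\varpi_\fp$ of a prime of $k'$ above $\fp$. By Dirichlet's unit theorem, we may require that all its conjugates be $O(y^{1/[k':\QQ]})$. Set $x_\fp=\varpi_\fp$ if $k'=k$, and $x_\fp=\varpi_\fp/\overline{\varpi}_\fp$ otherwise. For $U\subset\cP$, set $x_U=\prod_{\fp\in U}x_\fp$.

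Let $J$ and $J'$ be disjoint subsets of $\cP$ with the same cardinality $i\geq1$. Then $x_J/x_{J'}=a/b$, where
\begin{align*}
&a=\prod_{\fp\in J}\varpi_\fp,\quad b=\prod_{\fp\in J'}\varpi_\fp&&\text{if }k'=k,\\
&a=\prod_{\fp\in J}\varpi_\fp\prod_{\fp\in J'}\overline\varpi_\fp,\quad b=\overline a&&\text{if }k'\neq k.
\end{align*}
In both cases, $a$ and $b$ are coprime non-units, and their conjugates have modulus at most $(c\,y^{1/D})^i$. Set
$$z_{J,J'}=\phi^{-1}(a/b),\qquad w_{J,J'}=(a-b)\sqrt\delta .$$
Then $z_{J,J'}$ is in $\PP^1(k)$ and is not a branch point, and $w_{J,J'}$ is a non-zero element of $\cO$. For some constant $c_1\geq1$, one has
\begin{equation}\label{ht2}
h(z_{J,J'})\leq i\log(c_1y),\qquad \Nm(w_{J,J'}\cO)\leq(c_1y)^i .
\end{equation}
No prime of $J\cup J'$ divides $w_{J,J'}$, and \eqref{mult} gives, for $\fp\notin S_0$,
\begin{equation}\label{mult2}
I_\fp(z_{J,J'})=\begin{cases}1&\text{if }\fp\in J\cup J',\\ v_\fp(w_{J,J'})&\text{otherwise.}\end{cases}
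\end{equation}

\subsubsection{Counting}
The bound $\alpha<2-\sqrt2$ gives
$$(1-\alpha)(2-\alpha)-\alpha=\alpha^2-4\alpha+2>0.$$
So we may fix $\beta$ with $0<\beta<1-\alpha$ and $\gamma=\beta(2-\alpha)-\alpha>0$. Set $j=\lfloor y^\alpha\rfloor$ and $l=\lfloor\beta j\rfloor$. As $y$ tends to $\infty$, one has
\begin{equation}\label{binom}
\begin{split}
\log\binom sj&=(1-\alpha+o(1))\,j\log y,\\
\log\binom sl&=(\beta(1-\alpha)+o(1))\,j\log y .
\end{split}
\end{equation}
In particular $\binom sj\geq2y^l$ for large $y$.

Call $(J,J',\fd)$ an {\it admissible triple of size $i$} if $J,J'$ are as above, $1\leq i\leq j$, and $\fd$ is a product of $l$ distinct primes of $\cQ$ which divides $w_{J,J'}$. Define its {\it cofactor} to be the ideal $\fc=w_{J,J'}\fd^{-1}$. From \eqref{ht2},
\begin{equation}\label{cof2}
\Nm\fc\leq(c_1y)^i(2/y)^l .
\end{equation}
Let $R$ be the largest number of admissible triples having the same cofactor. We bound $R$ from below.

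Fix a product $\fd$ of $l$ distinct primes of $\cQ$, and a prime of $k'$ above each of them. Modulo these primes of $k'$, the $\binom sj$ elements $x_U$ with $U\subset\cP$ and $|U|=j$ are units, and they fall into at most $y^l$ classes. By the Cauchy-Schwarz inequality, the number of ordered pairs $(U,U')$ with $U\neq U'$ such that $x_U$ and $x_{U'}$ are in the same class is at least
$$\binom sj^2y^{-l}-\binom sj\geq\binom sj .$$
For such a pair, set $J=U\setminus U'$ and $J'=U'\setminus U$. Then $x_J/x_{J'}=x_U/x_{U'}$ is congruent to $1$ modulo the chosen primes, and so $(J,J',\fd)$ is admissible.

An admissible triple of size $i$ comes from at most $s^{j-i}\leq y^{j-i}$ pairs $(U,U')$. From \eqref{cof2}, the number of admissible triples of size $i$ is $O(R\,(c_1y)^i(2/y)^l)$. Summing over $\fd$ and $i$, we obtain
$$\binom sl\binom sj\ll\sum_{i=1}^jR\,(c_1y)^i(2/y)^l\,y^{j-i}\leq R\,j\,(2c_1)^j\,y^{j-l}.$$
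With \eqref{binom}, this gives
\begin{equation}\label{R}
\log R\geq\big(\beta(1-\alpha)+(1-\alpha)+\beta-1+o(1)\big)j\log y=(\gamma+o(1))\,j\log y .
\end{equation}

\subsubsection{Verification of the hypotheses and conclusion}
Let $\Lambda$ be a set of $R$ admissible triples with the same cofactor $\fc$. To $(J,J',\fd)\in\Lambda$, attach the point $z_{J,J'}$.

Let $S$ consist of $S_0$, $\cP$, $\cQ$ and the primes dividing $\fc$. The Support Hypothesis follows from \eqref{mult2}, and $|S|\ll s+j\log y\ll y$.

For a triple of size $i$, \eqref{mult2} gives $\tau(z_{J,J'})\geq2i\log(y/2)$. With \eqref{ht2}, the Transversality Hypothesis follows for large $y$.

Now let $(J,J',\fd)$ and $(J_1,J_1',\fd_1)$ be in $\Lambda$, and suppose that $z_{J_1,J'_1}$ depends on $z_{J,J'}$. Let $\fp\in J_1\cup J_1'$. Then $\fp$ does not divide $w_{J_1,J_1'}$, and so does not divide $\fc$. As $\fp\notin\cQ$, it does not divide $w_{J,J'}\cO=\fc\fd$ either. Since $I_\fp(z_{J,J'})>0$, \eqref{mult2} shows that $\fp\in J\cup J'$. Hence $J_1$ and $J_1'$ are disjoint subsets of $J\cup J'$, and there are at most $3^{2j}$ possibilities for them. They determine $\fd_1=w_{J_1,J_1'}\fc^{-1}$. So the Separation Hypothesis holds with $M=9^j$.

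From \eqref{R}, one has $|\Lambda|/M\geq\exp(y^\alpha)$ for large $y$. Given a large integer $n$, take $y=(\log n)^{1/\alpha}$. Theorem \ref{criterion} gives $m_k(G^n)\ll y$. \qed

\begin{remark}\label{limit}
Suppose that $I_\fp(t)=0$ for all $\fp\notin S$. Then the cross ratio of $t$ with three branch points solves a unit equation $u+v=1$ in $k(t_1,\dots,t_r)$, relative to $O(|S|+1)$ places. By a theorem of Evertse \cite{Eve84}, there are at most $\exp(O(|S|+1))$ such points $t$. Hence theorem \ref{criterion}, applied to a fixed extension, cannot provide a bound of smaller order than $\log n$.
\end{remark}

\section{Extensions with rational branch points}

\subsection{Statement of the result}
In this section, $r$ is arbitrary.

\begin{theorem}\label{rational}
Assume that all the branch points are $k$-rational. Then $m_k(G^n)\ll n^\varepsilon$ for every $\varepsilon>0$.
\end{theorem}

We use the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK78}, in the following form.

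\vspace{2mm}

\noindent
{\it Given $e_1,\dots,e_r\in\ZZ^D$ and $\rho>0$, there is an integer $L$ such that every subset of $\{1,\dots,L\}^D$ with at least $\rho L^D$ elements contains a set $\{a+be_1,\dots,a+be_r\}$ with $a\in\ZZ^D$ and $b$ a positive integer.}

\subsection{Proof of theorem \ref{rational}}
After a change of the coordinate $T$, we may assume that $t_1,\dots,t_r$ are in $\cO$ and that $\Delta=\prod_i(X-t_iY)$. Fix an integer $j\geq2$ and let $y$ be large.

\subsubsection{A dense set}
Consider the squarefree principal ideals of $\cO$ with norm in $(y/2,y]$ whose prime factors all have norm at most $y^{1/j}$. We claim that there are $\gg y$ of them.

Indeed set $\eta=1/(2j)$. Choose distinct primes $\fp_1,\dots,\fp_j$ with norms between $y^{(1-\eta)/j}$ and $y^{(1-\eta/2)/j}$, and let $Q$ be the norm of their product. Then $y^{\eta/2}\leq y/Q\leq y^\eta$. As squarefree ideals have positive density in each ideal class, there are $\gg y/Q$ squarefree ideals $\fb$ with $y/(2Q)<\Nm\fb\leq y/Q$ such that $\fp_1\cdots\fp_j\fb$ is principal. Since $\eta<(1-\eta)/j$, the norm of $\fb$ is less than that of each $\fp_i$. So the product has the required properties and it determines the set $\{\fp_1,\dots,\fp_j\}$. By Mertens' theorem for $k$, the sum of $1/Q$ over these sets is $\gg1$. The claim follows.

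For each of these ideals, choose {\it one} generator whose conjugates are $O(y^{1/D})$, and let $\cA$ be the set of these generators. Identify $\cO$ with $\ZZ^D$. Then $\cA$ is a subset of a cube of side $O(y^{1/D})$, and its density in this cube is bounded from below independently of $y$.

\subsubsection{Construction of the points}
Cover the cube with disjoint cubes of side $L$, where $L$ is a large constant. Then $\cA$ has density bounded from below, independently of $L$ and $y$, in $\gg y$ of these small cubes. Apply the theorem recalled in \S5.1 with $e_i=-t_i$. If $L$ is large enough, each of these small cubes contains a subset of $\cA$ of the form
$$\{a-bt_1,\dots,a-bt_r\},\qquad a\in\cO,\quad b\in\ZZ,\quad b\geq1.$$
As $t_1\neq t_2$, the integer $b$ is at most some constant $b_0$. Hence we may fix $b\leq b_0$ and a set $\Lambda\subset\cO$ with $|\Lambda|\gg y$ such that $a-bt_i\in\cA$ for all $a\in\Lambda$ and all $i$. Set $z_a=(a:b)$. This is not a branch point, and $h(z_a)\leq\log y+O(1)$.

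\subsubsection{Verification of the hypotheses and conclusion}
Let $S$ consist of $S_0$ and the primes of norm at most $y^{1/j}$. The Support Hypothesis holds and $|S|\ll y^{1/j}$.

Let $S_1$ consist of $S_0$ and the primes dividing $b_0!$. A prime $\fp\notin S_1$ divides at most one of the $a-bt_i$, and these generate squarefree ideals. So, if $\fp\notin S_1$ divides $a-bt_i$, then $z_a$ meets $t_i$ transversally at $\fp$. In particular $\tau(z_a)\geq r\log y-O(1)$, and the Transversality Hypothesis holds for large $y$.

Suppose that $z_{a'}$ depends on $z_a$. Then, for some $i$, each prime factor of $a'-bt_i$ is in $S_1$ or divides $\Delta(a,b)$. There are $O(\log y/\log\log y)$ such primes, and so $y^{o(1)}$ possibilities for the squarefree ideal $(a'-bt_i)\cO$. This ideal has only one generator in $\cA$, so together with $i$ it determines $a'$. Hence the Separation Hypothesis holds with $M=y^{o(1)}$.

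Therefore $|\Lambda|/M\geq y^{1/2}$ for large $y$. Taking $y=n^2$ in theorem \ref{criterion} gives $m_k(G^n)\ll n^{2/j}$. As $j$ is arbitrary, we are done. \qed

\section{Applications}

Fix a real number $\theta>1+1/\sqrt2$, for example $\theta=1.71$.

\subsection{Simple groups over $\QQ$}

\begin{corollary}\label{overQ}
One has $m(G^n)\ll(\log n)^\theta$ for $n\geq3$ if $G$ is one of the following groups:

\noindent
{\rm (1)} the alternating group $A_\nu$, with $\nu\geq5$,

\noindent
{\rm (2)} ${\rm PSL}_2(\mathbb F_p)$, with $p\geq5$ a prime such that $(\frac2p)=-1$ or $(\frac3p)=-1$,

\noindent
{\rm (3)} a non trivial perfect group with trivial center which has a rigid triple of rational conjugacy classes, for example the Monster.
\end{corollary}

\begin{proof}
From part (2) of theorem \ref{three}, it suffices to have a regular realization over $\QQ$ with three branch points, one of which is rational.

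For (1), start with the realization of $S_\nu$ having three rational branch points, with inertia generated by a $\nu$-cycle, a $(\nu-1)$-cycle and a transposition \cite[\S4.4]{Ser92}. The fixed field of $A_\nu$ is a quadratic extension of $\QQ(T)$ branched at two rational points. So it is a rational function field $\QQ(U)$ \cite[lemma 4.5.1]{Ser92}. The resulting realization of $A_\nu$ over $\QQ(U)$ is branched at the two points above the even cycle and at the point above the odd cycle. The latter is rational.

For (2), use the realizations with inertia classes $(2A,pA,pB)$ or $(3A,pA,pB)$ \cite[\S7.4 and theorem 8.2.2]{Ser92}. The branch point corresponding to the first class is rational.

For (3), the rigidity theorem \cite[\S8.1]{Ser92} provides a realization with three rational branch points. The case of the Monster is due to Thompson \cite{Tho84}.
\end{proof}

\subsection{Some exact values}

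\begin{corollary}\label{exact}
Let $G$ be as in corollary \ref{overQ}. There is a constant $C$ such that
$$m\big(G^n\times(\ZZ/2\ZZ)^e\big)=e$$
for all $n\geq3$ and all $e\geq C(\log n)^\theta$. In particular, these groups satisfy the Boston-Markin conjecture.
\end{corollary}

\begin{proof}
The abelianization is $(\ZZ/2\ZZ)^e$, which gives the lower bound. If $C$ is large enough, corollary \ref{overQ} provides a Galois extension $F/\QQ$ of group $G^n$ ramified at no more than $e-2$ prime numbers. Choose a set $S$ of $e-1$ prime numbers containing these and $2$. The field $F'$ generated by $\sqrt{-1}$ and the $\sqrt p$ ($p\in S$) has Galois group $(\ZZ/2\ZZ)^e$. As $G^n$ is perfect, one has $F\cap F'=\QQ$. Hence $FF'/\QQ$ has the required Galois group, and it is unramified outside $S\cup\{\infty\}$.
\end{proof}

\subsection{Arbitrary perfect groups}

\begin{corollary}\label{overk}
Let $G$ be a non trivial finite perfect group. There is a number field $k_0$ such that the following holds for every number field $k\supset k_0$.

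\noindent
{\rm (1)} One has $m_k(G^n)\ll n^\varepsilon$ for every $\varepsilon>0$.

\noindent
{\rm (2)} If $G$ can be generated by two elements, for example if $G$ is simple, then $m_k(G^n)\ll(\log n)^\theta$ for $n\geq3$.
\end{corollary}

\begin{proof}
Let $d$ be the minimal number of generators of $G$. From the Riemann existence theorem, $G$ is the Galois group of an extension of $\overline\QQ(T)$ with $d+1$ branch points. For some number field $k_0$, it comes from a $k_0$-regular Galois extension of $k_0(T)$ whose branch points are $k_0$-rational. The same then holds over every $k\supset k_0$. Apply theorem \ref{rational} or, if $d=2$, part (2) of theorem \ref{three}. That finite simple groups are generated by two elements is a consequence of their classification \cite{AG84}.
\end{proof}

\end{document}
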